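\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

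\title{Counting Twisted Opers for Non-Simply-Laced Quantum KdV Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Feigin--Frenkel labels the states of a quantum KdV model of rank $r$ by opers with apparent singularities. It predicts as many opers of level $N$ as there are $r$-coloured partitions of $N$. In types $B$, $C$, $F_4$ and $G_2$, Masoero--Raimondo showed that the opers proposed for this purpose do not exist when $N>0$. We change the spectral term of these opers, allow arbitrary apparent singularities, and prove that the resulting class has exactly the predicted size for generic parameters. The proof realises the opers as the zeros of a vector field on a moduli space of instantons.
\end{abstract}

\maketitle

\section{Introduction}

The ODE/IM correspondence describes the spectra of quantum integrable models by linear differential operators. For the quantum KdV model, Bazhanov--Lukyanov--Zamolodchikov \cite{BLZ} conjectured that the excited states correspond to Schr\"odinger operators with extra poles, around which the monodromy is trivial for every value of the spectral parameter. Feigin--Frenkel \cite{FF} extended the conjecture to the model attached to any simple Lie algebra $\mathfrak a$, using opers for the Langlands dual of $\mathfrak a^{(1)}$. If $\mathfrak a$ has rank $r$, the space of states of level $N$ has dimension $p_r(N)$, where
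\[
\sum_{N\geq0}p_r(N)q^N=\prod_{n\geq1}(1-q^n)^{-r}.
\]
The enumerative form of the conjecture says that there are generically $p_r(N)$ opers of level $N$.

When $\mathfrak a$ is not simply laced, even the choice of opers is a problem. Frenkel--Hernandez \cite{FH} proposed a class of twisted opers, but Masoero--Raimondo \cite{MR24} proved that its trivial monodromy conditions have no non-trivial solutions. We give a class of twisted opers for which the count is correct.

The Langlands dual of $\mathfrak a^{(1)}$ is a twisted affine algebra $\g^{(k)}$, where $\g$ is simply laced and carries a diagram automorphism $\sigma$ of order $k$:
\[
\begin{array}{c|cccc}
\mathfrak a&B_r&C_r&F_4&G_2\\ \hline
\g&A_{2r-1}&D_{r+1}&E_6&D_4\\
k&2&2&2&3\\
h&2r&2r&12&6\\
h'&2r-1&r+1&9&4
\end{array}
\]
Here $h$ is the Coxeter number of both $\mathfrak a$ and $\g$, and $h'$ is the dual Coxeter number of $\mathfrak a$. Let $G$ be the adjoint group of $\g$, let $\omega=\exp(2\pi i/k)$, and let $\g_j$ be the $\omega^j$-eigenspace of $\sigma$. Write $e\in\g_0$ for a highest root vector of $\g$, and $v$ for a highest weight vector of the $\g_0$-module $\g_1$. Let $S\subset\g$ be the Kostant slice, let $S_0=S^\sigma$, and normalise the invariant form so that roots have square length $2$.

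A \emph{twisted KdV oper} with parameters $(s_0,\kappa)\in S_0\times\C^\times$ is a family of operators
\begin{equation}\label{eq:oper}
\nabla_\lambda=z\partial_z+s(z)+\lambda z^\kappa e,\qquad\lambda\in\C,
\end{equation}
where $s$ is a rational function with values in $S$ such that
\begin{enumerate}
\item $s(\omega z)=\sigma(s(z))$;
\item $s(0)=s_0$, and $s(z)=zv+s_\infty+O(z^{-1})$ at infinity for some $s_\infty\in S_0$;
\item for all $\lambda$ and all poles $w\in\C^\times$ of $s$, the operator $\nabla_\lambda$ has a fundamental solution in $G((z-w))$.
\end{enumerate}
Its \emph{level} is the shift of the quadratic Casimir,
\[
N=\frac{(s_\infty,s_\infty)-(s_0,s_0)}{2k\kappa}.
\]

\begin{introthm}[= Corollary \ref{cor:count}]\label{thm:A}
The level of a twisted KdV oper is a non-negative integer. For every $N\geq0$ and all $(s_0,\kappa)$ in a non-empty Zariski open subset of $S_0\times\C^\times$, depending on $N$, there are exactly $p_r(N)$ twisted KdV opers of level $N$.
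\end{introthm}

The class \eqref{eq:oper} differs from that of \cite{FH,MR24} in two respects. There the spectral parameter multiplies $v$, whereas here it multiplies $e$. We also do not prescribe the type of the poles. Theorem \ref{thm:A} is only the enumerative form of the correspondence. We do not identify the spectral determinants of \eqref{eq:oper} with eigenvalues of Baxter operators, and we do not determine the types of the poles which occur generically.

Poles can collide as the parameters vary, and the monodromy equations change when they do. We therefore replace those equations by one that is defined on a smooth variety. Let $M_n$ be the moduli space of $G$-bundles on $\PP^1_z\times\PP^1_\mu$ with second Chern class $n$, trivialised at infinity. The group $\Z/k$ acts on $M_n$ through $\sigma$ and $z\mapsto\omega z$.

\begin{introthm}[= Theorem \ref{thm:dictionary} and Corollary \ref{cor:level}]\label{thm:B}
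There is a family of vector fields $V_{a,\kappa}$ on $M_{kN}$, with $a\in S_0$, having the following property. Twisted KdV opers of level $N$ and exponent $\kappa$ correspond bijectively to pairs consisting of $a\in S_0$ and a $\Z/k$-invariant zero of $V_{a,\kappa}$ which is trivial on the line $z=0$.
\end{introthm}

We count these zeros as $\eps=1/\kappa$ tends to zero, after rescaling the operator to $\eps z\partial_z+s(z)+\lambda z^{1/\eps}e$. Call $z$ \emph{resonant of order} $n\geq1$ if $n$ is an eigenvalue of $\ad(s_0+zv)$. For very general $s_0$, the resonant points of each order form $r$ free orbits of $\Z/k$.

\begin{introthm}[= Theorem \ref{thm:limit}]\label{thm:C}
Let $s_0$ be very general. As $\eps\to0$, the divisor of vertical jumping lines of a solution tends to a $\Z/k$-invariant divisor $\sum_im_in_i[z_i]$, where $z_i$ is resonant of order $n_i$ and $m_i\in\Z_{\geq0}$. Each such divisor is the limit of exactly one solution.
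\end{introthm}

These divisors of degree $kN$ are indexed by the $r$-coloured partitions of $N$, so Theorem \ref{thm:A} follows.

The proof of Theorem \ref{thm:C} has four steps. First, no solution escapes to infinity in the Uhlenbeck compactification. This uses the conservation laws of the Drinfeld--Sokolov hierarchy and a theorem on Saito's primitive derivation. Second, the limit consists of point instantons, which a normal form argument places at resonant points. Third, a linearisation shows that the limit determines the solution. Finally, we construct a solution with any prescribed limit from Hermite polynomials.

\subsection*{Relation to Other Work}
For $\mathfrak{sl}_2$, Conti--Masoero \cite{CM} relate the count to Wronskians of Hermite polynomials through the limit of large momentum. They obtain $p_1(N)$ up to a perturbative statement which they establish in special cases. Masoero--Ruzza \cite{MRu} study the free-fermion point, and Grigorev--Mukhin \cite{GM} relate monodromy-free Schr\"odinger operators to affine master functions. For simply-laced $\mathfrak a$, Masoero--Raimondo formulate the count as \cite[Conjecture 9.4]{MR20} and treat level one. For non-simply-laced $\mathfrak a$, operators without extra poles, with spectral term along $v$, are studied in \cite{MRV}.

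The description of monodromy-free operators by stationary points of a flow goes back to Airault--McKean--Moser \cite{AMM}. Wilson \cite{Wil} uses matrix data to include collisions, and Oblomkov \cite{Obl} allows poles of arbitrary type. Our vector fields are built from the flows of Gibbons--Hermsen \cite{GH}. The geometry of $M_n$ is taken from Braverman--Finkelberg--Gaitsgory \cite{BFG}. A different relation between these spaces and $\mathcal W$-algebras is established in \cite{BFN}.

\subsection*{Plan of the Paper}
Section \ref{sec:prelim} collects what we need on Kostant slices, framed bundles and resonances. Theorem \ref{thm:B} is proved in Section \ref{sec:zeros}, and Theorems \ref{thm:C} and \ref{thm:A} in Section \ref{sec:count}.

\subsection*{Notation and Conventions}
We work over $\C$. Elements of $G$ and $\g$ are viewed as matrices in the adjoint representation, so $\tr(\xi\eta)=2h(\xi,\eta)$. Very general means outside a countable union of proper closed subvarieties. An \emph{arc} is a point over $\C[[t]]$, and a bar denotes its value at $t=0$. We adjoin roots of $t$ when necessary.

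\section{Preliminaries}\label{sec:prelim}

\subsection{Set-Up}
Fix a $\sigma$-stable Borel subalgebra $\fb$, with Cartan subalgebra $\ft$, maximal torus $T$ and unipotent group $U$. Let $\rho$ be the sum of the fundamental coweights. A subscript $0$ denotes $\sigma$-invariants. Let $f$ be the sum of the negative Chevalley generators, and let $S=f+\ker\ad e_+$, where $(e_+,2\rho,f)$ is an $\mathfrak{sl}_2$-triple. The vectors $e$ and $v$ are tangent to $S$, and have heights $h-1$ and $h'-1$. The group $U$ fixes $e$, and $U_0$ fixes $v$. Considering heights gives
\begin{equation}\label{eq:heights}
[e,\g]\subset\fb,\qquad[v,\g_{-1}]\subset\fb_0.
\end{equation}
The table shows that $h<2h'$ and that $\g$ has $krh'$ roots.

We use the following standard facts \cite{Kos59,Kos78,DS}, \cite[Chapter 14]{Kac}. Conjugation gives an isomorphism $U\times S\to f+\fb$. We write $\chi\colon f+\fb\to S$ for the projection. It identifies $S$ with $\ft/W$, and every element of $f+\fb$ is $U$-conjugate to one of $f+\ft$. Give a coordinate of height $j$ the weight $j+1$. The weights on $S$ then lie between $2$ and $h$, and its vertex is $f$. For a derivation $\partial$, of weight one, an operator $\partial+f+b$ with $b$ valued in $\fb$ has a unique $U$-gauge transformation to a \emph{canonical form} in $\partial+S$. The transformation and the form are homogeneous differential polynomials in $b$. The same statements hold for $\g_0$.

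Both $f+e$ and $f+v$ are regular semisimple in $\g$. The element $\exp(2\pi i\rho/h)$ acts on the centraliser of $f+e$ as a Coxeter element.

The constant vector field $\partial_e$ on $S=\ft/W$ is Saito's primitive derivation.

\begin{theorem}[{\cite{ST}, \cite[Section 3]{Ter}}]\label{thm:primitive}
Let $x_i$ be linear coordinates on $\ft$ and let $Q$ be the product of the positive roots. For $l\geq0$, the determinant of $\bigl(\partial(\partial_e^lx_i)/\partial x_j\bigr)$ is a non-zero constant times $Q^{-2l}$.
\end{theorem}

Thus, if $p$ is a local inverse of $\ft\to S$ near a regular semisimple point, then the differential of $\partial_e^lp$ is invertible for every $l$.

\subsection{Framed Bundles}
References for this section are \cite{BFG} and \cite[Chapters 2 and 3]{Nak}. The variety $M_n$ is smooth. The adjoint bundle of one of its points is described by a vector space $K$ of dimension $2hn$ and maps
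\[
B_1,B_2\colon K\to K,\quad I\colon\g\to K,\quad J\colon K\to\g,\qquad[B_1,B_2]=IJ.
\]
On $\C^2$ it is the cohomology of the monad
\begin{equation}\label{eq:monad}
K\xrightarrow{(B_1-z,\,B_2-\mu,\,J)}K\oplus K\oplus\g\xrightarrow{(B_2-\mu,\,z-B_1,\,I)}K.
\end{equation}
The eigenvalues of $B_1$ and $B_2$ give the vertical and horizontal lines on which the bundle is non-trivial. We have $\det(z-B_1)=\prod_w(z-w)^{2hn_w}$ with $n_w\in\Z_{\geq0}$, and call $\sum n_w[w]$ the \emph{jumping divisor}.

The framing extends uniquely to a frame off the vertical jumping lines, and to a frame off the horizontal ones. Put $R_1(z)=(z-B_1)^{-1}$ and $R_2(\mu)=(\mu-B_2)^{-1}$. By \eqref{eq:monad}, the second frame is the first multiplied by
\[
\Gamma(z,\mu)=1+JR_1R_2I=1+X(z)\mu^{-1}+O(\mu^{-2})=1+Y(\mu)z^{-1}+O(z^{-2}).
\]
This defines $X$ and $Y$. The function $\Gamma$ determines the framed bundle, and we use it to denote points of $M_n$. Reductions to a reductive group extend across points of a smooth surface. Hence $M_n$ is cut out in the moduli space of framed vector bundles by the condition that $\Gamma$ is $G$-valued.

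\begin{example}\label{ex:root}
Let $E$ be a root vector and let $\varphi(z)$ be a rational function which vanishes at infinity, with denominator $P$ of degree $m$. Then $\exp(\varphi(z)\mu^{-n}E)$ lies in $M_{mn}$. Indeed, it is induced from the rank two bundle which is an extension of the ideal $(P,\mu^n)$ by $\mathcal O$. On the other hand, a $T$-valued $\Gamma$ equals $1$. This is because a unit on a product of two curves is a product of units on the factors, and $\Gamma=1$ on both lines at infinity.
\end{example}

Let $\Mb_n$ be the closure of $M_n$ in the affine quotient by $\GL(K)$ of the space of all $(B_1,B_2,I,J)$ with $[B_1,B_2]=IJ$. Its coordinate ring is generated by the coefficients of $\Gamma$ and the traces $\tr B_1^iB_2^j$. A point with $\Gamma=1$ is represented by $I=J=0$ and diagonal $B_1,B_2$. We call it a \emph{cycle}, and regard it as a $0$-cycle on $\C^2$. An arc whose limit is a cycle has an expansion
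\begin{equation}\label{eq:arc}
\Gamma=1+\sum_{j\geq1}t^j\Gamma^{(j)}(z,\mu).
\end{equation}
Here $\Gamma^{(j)}$ is rational, vanishes on both lines at infinity, and has poles only on the vertical and horizontal lines which meet the cycle.

We need \emph{factorisation} \cite[Proposition 6.5]{BFG} in the following form. Divide the spectrum of $B_1$ into disjoint groups, and decompose $K$ accordingly. The diagonal blocks of the data again satisfy the commutator equation, and that equation determines the other blocks of $B_2$. Let $\Gamma_i$ be the function of the $i$-th block. The identity $R_1I\Gamma=(\mu-B_2)R_1R_2I$ shows that $\Gamma_i^{-1}\Gamma$ is regular along the $i$-th group of vertical lines. Thus $\Gamma_i$ modifies the trivial bundle along those lines exactly as $\Gamma$ does, and $\Gamma$ is $G$-valued if and only if all the $\Gamma_i$ are. Taking blocks therefore identifies a formal neighbourhood in $\Mb_n$ with one in $\prod_i\Mb_{n^{(i)}}$, where $\sum n^{(i)}=n$. It matches the open loci of bundles.

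\subsection{Vector Fields}
For $\xi\in\g$, define vector fields on $\Mb_n$ by the following variations, all others being zero:
\begin{align*}
T_i&:\ \delta B_i=B_i,\quad\delta J=J;\\
c_1(z^j\xi)&:\ \delta I=B_1^jI\xi,\quad\delta J=-\xi JB_1^j,\quad\delta B_2=\textstyle\sum_{p+q=j-1}B_1^pI\xi JB_1^q;\\
c_2(\mu^j\xi)&:\ \delta I=B_2^jI\xi,\quad\delta J=-\xi JB_2^j,\quad\delta B_1=-\textstyle\sum_{p+q=j-1}B_2^pI\xi JB_2^q.
\end{align*}
For $j=0$ the last two agree, and we write $c(\xi)$. They act on $\Gamma$ by
\begin{equation}\label{eq:action}
\begin{gathered}
T_1\Gamma=-z\partial_z\Gamma,\qquad T_2\Gamma=-\mu\partial_\mu\Gamma,\\
c_1(\xi(z))\Gamma=-\Gamma(\Gamma^{-1}\xi\Gamma)_-,\qquad c_2(\xi(\mu))\Gamma=(\Gamma\xi\Gamma^{-1})_-\Gamma.
\end{gathered}
\end{equation}
The subscript denotes the sum of the principal parts, in $z$ or in $\mu$ respectively, along the jumping lines. To check the third formula, use the generating function $\xi/(z'-z)$ and the identities
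\[
\Gamma^{-1}=1-JR_2R_1I,\qquad\Gamma(z,\mu)\Gamma(z',\mu)^{-1}=1+(z'-z)JR_1(z)R_2R_1(z')I,
\]
which follow from $[B_1,B_2]=IJ$. The fourth follows by symmetry. By \eqref{eq:action}, these fields are indeed tangent to $M_n$. They preserve the ideal of $\Mb_n\smallsetminus M_n$, because equivariant flows preserve the Luna strata of a quotient. Holomorphic functional calculus defines $c_1(\xi)$ for any $\xi$ which is holomorphic near the spectrum of $B_1$.

The fields $c_2$ integrate to an action on $M_n$ of the holomorphic maps $g\colon\C\to G$, by change of the framing along $z=\infty$. This action carries $T_2+c_2(\xi)$ to $T_2+c_2(\xi')$, where $\mu\partial_\mu+\xi'=g(\mu\partial_\mu+\xi)g^{-1}$.

The next lemma is a version of the Poincar\'e--Dulac theorem.

\begin{lemma}\label{lem:PD}
Let $\mathcal A$ be a finitely generated non-negatively graded algebra with $\mathcal A_0=\C$, and let $\mathcal J$ be a homogeneous ideal. Put $R=\widehat{\mathcal A}[[t]]$, with $t$ of positive degree. Let $V$ be a continuous $\C[[t]]$-linear derivation of $R$ preserving $\mathcal JR$. Suppose that $V$ is the sum of a degree zero derivation of $\mathcal A$, with semisimple part $V_s$, and terms of positive degree. If $V$ vanishes along an arc through the vertex on which $\mathcal J$ is non-zero, then $V_s$ has a zero in $\Spec\mathcal A$ outside the zero set of $\mathcal J$.
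\end{lemma}

\begin{proof}
The derivations of a fixed degree which preserve $\mathcal JR$ form a finite-dimensional space. Conjugating by exponentials of such derivations, one positive degree at a time, we may assume that $[V_s,V]=0$. Then $V$ is invertible on each eigenspace of $V_s$ in $R$ with non-zero eigenvalue. These eigenspaces lie in $V(R)$, so they vanish on the arc. Hence $V_s$ vanishes at the generic point of the arc.
\end{proof}

\subsection{Resonances}
Call $u\in f+\fb$ \emph{simply resonant of order $n\geq1$} if it is regular semisimple and exactly one root $\alpha$ of its centraliser takes a positive integer value on $u$, that value being $n$. We then choose root vectors $E,F$ for $\alpha,-\alpha$ with $[E,F]=\alpha^\vee$. The Frobenius method gives an entire function $g\colon\C\to G$ with $g(0)=1$, and a number $A$, such that
\begin{equation}\label{eq:Levelt}
g^{-1}(\mu\partial_\mu+u+\mu e)g=\mu\partial_\mu+u+A\mu^nF.
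\end{equation}

\begin{lemma}\label{lem:A}
We have $A\neq0$. Moreover, if $X_n=E$ and $(\ad u-l)X_l+[e,X_{l+1}]=0$ for $1\leq l<n$, then $(e,X_1)=nA$.
\end{lemma}

\begin{proof}
For the first claim we show that the monodromy is not semisimple, using the reproduction procedure of \cite{MV}. After conjugation by $U$, the operator is $d+\sum_{j\geq0}f_j$, where $d=\mu\partial_\mu+\xi$ with $\xi\in\ft$ and $f_0=\mu e$. Let $e_j$ be the opposite generators of the loop algebra, and write $[d,e_j]=b_je_j$. Conjugation by $\exp(-b_je_j)$ replaces $d$ by its reflection $d-b_j\alpha_j^\vee$, and leaves the rest of the operator unchanged. Exactly one pair of affine roots vanishes on $d$. After reflections we may assume that it is a pair $\pm\alpha_j$ with $\alpha_j$ simple. A formal gauge transformation then removes all terms other than $d+f_j$, and this operator has non-semisimple monodromy.

For the second claim, let $\psi=\Ad(g)(\mu^{-n}E)$. By \eqref{eq:Levelt},
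\[
\mu\partial_\mu\psi+[u+\mu e,\psi]=-A\Ad(g)\alpha^\vee.
\]
The negative powers show that $X_l$ is the coefficient of $\mu^{-l}$ in $\psi$. Pairing the constant term with $u$ gives $(u,[e,X_1])=-nA$. The left side is $-(e,[u,X_1])$, which equals $-(e,X_1)$ because $[u,X_1]-X_1\in[e,\g]$.
\end{proof}

\begin{lemma}\label{lem:resonances}
Let $s_0\in S_0$ be very general. For each $n\geq1$, the polynomial $\det(n-\ad(s_0+zv))$ has $kr$ distinct roots. They are simple and non-zero, and $s_0+zv$ is simply resonant at each of them.
\end{lemma}

\begin{proof}
Since $f+v$ is regular semisimple and $z$ has weight $h'$, the polynomial has degree $kr$, with leading coefficient independent of $s_0$. Its value at $z=0$ is non-zero for general $s_0$.

Let $C$ be an irreducible component of the preimage of $S_0+\C v$ in $\ft$. It is a cone which maps onto $S_0+\C v$, so after applying $W$ we may assume that it contains $\ft_0$. No root vanishes on $\ft_0$. At a regular point of $\ft_0$, the tangent space of $C$ is spanned by $\ft_0$ and the lift of $v$, which is a non-zero vector of $\ft_1=\ft\cap\g_1$. These lifts span a $W^\sigma$-stable subspace. The representation $\ft_1$ is irreducible: it is one-dimensional in type $D$, and is the standard representation of the symmetric group on $r$ or on $3$ letters in types $A$ and $E$. So the lifts span $\ft_1$. It follows that no non-zero rational linear form vanishes on $C$; for $k=3$ we also use complex conjugation.

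If $\alpha'\neq\pm\alpha$ and $n'\in\Z$, a component of $C\cap\{\alpha=n\}$ cannot lie in $\{\alpha'=n'\}$, for otherwise $n\alpha'-n'\alpha$ would vanish on the cone $C$. Hence resonances which are not simple occur in codimension two, and a very general line $s_0+\C v$ avoids them. Finally, the Euler field is transverse to $\{\alpha=n\}$. The determinant is therefore square-free on $S_0+\C v$, and has simple roots on a general such line.
\end{proof}

\section{Opers as Zeros of a Vector Field}\label{sec:zeros}

\subsection{The Vector Field}
For $a\in S_0$ and $\eps_1,\eps_2\in\C$, put $D=\eps_1z\partial_z+\eps_2\mu\partial_\mu$ and
\[
V=\eps_1T_1+\eps_2T_2+c_1(a+zv)+c_2(\mu e).
\]
The field $V_{a,\kappa}$ of Theorem \ref{thm:B} is the case $(\eps_1,\eps_2)=(1,\kappa)$. By \eqref{eq:action}, the equation $V\Gamma=0$ says that
\begin{equation}\label{eq:main}
\Gamma^{-1}(D+A_1)\Gamma=D+A_2,\qquad
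\begin{aligned}
A_1&=a+zv+\mu e-[e,X(z)],\\
A_2&=a+zv+\mu e+[v,Y(\mu)].
\end{aligned}
\end{equation}
At a zero of $V$ in $M_n$, the vanishing of $V\tr B_1^{j+1}$ gives $\eps_1\tr B_1^{j+1}=\tr(eJB_1^jI)$ for all $j\geq0$. Equivalently,
\begin{equation}\label{eq:trace}
(e,X(z))=\eps_1\sum_w\frac{n_ww}{z-w}.
\end{equation}

\begin{definition}
A \emph{solution} is a pair $(\Gamma,a)\in M_n\times S_0$ such that $V$ vanishes at $\Gamma$, the matrix $B_1$ is invertible, and $\Gamma(\omega z,\mu)=\sigma(\Gamma(z,\mu))$. Its \emph{residue} is $\chi(a-[e,X(0)])\in S_0$.
\end{definition}

The jumping divisor of a solution is invariant and avoids $0$, so $k$ divides $n$.

Let $\C^\times$ act on $B_1,B_2,J$ with weights $h',h,h+h'$, on the framing through $\rho$, on $S_0$ by its grading, and on $\eps_1,\eps_2$ with weight one. Then $V$ is homogeneous, so $\C^\times$ acts on solutions, compatibly with residues. The action contracts $\Mb_n$ to the cycle supported at the origin. Indeed, the coefficients of $\log\Gamma$ lie in $\g$, so they have weight at least $h+h'-(h-1)>0$.

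\subsection{Apparent Singularities}
Let $\Gr=G((x))/G[[x]]$ be the affine Grassmannian.

\begin{lemma}\label{lem:lattice}
Let $\nabla_\lambda=\partial_x+\varphi f+b+\lambda\psi e$, where $\varphi,\psi\in\C[[x]]^\times$ and $b\in\fb((x))$. Suppose that $\nabla_\lambda$ has a fundamental solution in $G((x))$ for uncountably many $\lambda$. Then it has one for all $\lambda$. The classes of these solutions define a morphism $\mathcal L\colon\PP^1\to\Gr$, and $\mathcal L(\infty)$ is in the $U((x))$-orbit of the base point.
\end{lemma}

\begin{proof}
The pairs $(\lambda,g)$ for which $g^{-1}\nabla_\lambda g$ is regular form a closed subset of $\C\times\Gr$. For given $\lambda$ there is at most one such class $g$, namely that of a fundamental solution. Since $\Gr$ is a countable union of projective varieties, this subset is a curve which is proper and bijective over $\C$. It is therefore the graph of a morphism, which extends to $\PP^1$.

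Near $\lambda=\infty$, choose a representative $g=(1+g_1\lambda^{-1}+\cdots)g_0$. By the Iwasawa decomposition we may take $g_0=yx^\nu$, with $y\in U((x))$ and $\nu$ a coweight. The coefficients of $\lambda$ and of $1$ in $g^{-1}\nabla_\lambda g$ are
\[
\psi\Ad(x^{-\nu})e\qquad\text{and}\qquad g_0^{-1}\bigl(\partial_x+\varphi f+b+\psi[e,g_1]\bigr)g_0,
\]
and both are regular. The first gives $\theta(\nu)\leq0$ for the highest root $\theta$. By \eqref{eq:heights}, the components of height $-1$ in the second give $\alpha_j(\nu)\geq0$ for every simple root. Hence $\nu=0$.
\end{proof}

For $\eps_1\neq0$ and $\kappa=\eps_2/\eps_1$, we define twisted KdV opers as in the introduction, with $\eps_1z\partial_z$ in place of $z\partial_z$.

\begin{theorem}\label{thm:dictionary}
Let $\eps_1\neq0$. Taking the canonical form of $\eps_1z\partial_z+a+zv-[e,X(z)]$ gives a bijection from solutions with residue $s_0$, for all $n$, to twisted KdV opers with $s(0)=s_0$. Under this bijection, $(a,a)=(s_\infty,s_\infty)$.
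\end{theorem}

\begin{proof}
The operator $\nabla_\lambda$ is the restriction of $D+s(z)+\mu e$ to the integral curve $\mu=\lambda z^\kappa$ of $D$.

Start with a solution, and let $s$ be the canonical form. It is equivariant, and $s(0)$ is the residue. Since $h<2h'$, the form $s$ and its gauge transformation are at most linear in the coefficient $z$ of $v$. As $a+zv$ is already canonical and $X=O(z^{-1})$, both $s-zv$ and the gauge transformation are regular at infinity. By \eqref{eq:main}, the function $\Gamma(z,\lambda z^\kappa)$ removes the pole at $z=w$ for all but finitely many $\lambda$. Lemma \ref{lem:lattice} now shows that $s$ is a twisted KdV oper.

Conversely, start with an oper. At each pole $w$, the morphism $\mathcal L$ and the substitution $\mu=\lambda z^\kappa$ define a modification of the trivial bundle along the line $z=w$. These glue \cite{BL} to a bundle on $\PP^1\times\PP^1$, in which $D+s+\mu e$ has no poles along finite vertical lines. This property characterises the modification, because $D$ is transverse to the lines. In particular, the modification is equivariant.

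Every $U$-bundle on $\PP^1$ is trivial. By Lemma \ref{lem:lattice}, there is thus an equivariant gauge transformation $y(z)\in U(\C(z))$, regular away from the poles of $s$ in $\C^\times$, after which the modification is trivial along $\mu=\infty$. It is unique up to a constant in $U_0$. The operator becomes $D+zv+\mu e+b(z)$, with $b$ valued in $f+\fb$ and regular at infinity. We fix the constant by requiring that $a=b(\infty)$ lie in $S_0$. We now have a framed bundle $\Gamma$, whose first frame is the given one.

The connection matrix in the second frame is polynomial in $z$. Expanding at $z=\infty$ shows that it equals $A_2$. Expanding at $\mu=\infty$ then gives $b=a-[e,X]$. So $(\Gamma,a)$ is a solution. The uniqueness statements above show that the two constructions are inverse.

Finally, $a$ is $U_0$-conjugate to $s_\infty+[v,y_1]$ for some $y_1\in\operatorname{Lie}U$. The second term has height at least $h'>1$, so it does not affect the quadratic invariant.
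\end{proof}

\begin{lemma}\label{lem:gluing}
Let $\eps_1\neq0$. Let $(\Gamma_i)$ be a finite $\Z/k$-stable collection of framed bundles with disjoint jumping divisors in $\C^\times$, and let $X^{(i)}$ be the coefficient of $\mu^{-1}$ in $\Gamma_i$. Suppose that
\begin{equation}\label{eq:gluing}
V-c_1\Bigl(\sum_{j\neq i}[e,X^{(j)}]\Bigr)\quad\text{vanishes at }\Gamma_i\text{ for every }i.
\end{equation}
Then there is a solution $(\Gamma,a)$ with $X=\sum_iX^{(i)}$, whose jumping divisor is the sum of those of the $\Gamma_i$.
\end{lemma}

\begin{proof}
Put $\nabla=D+a+zv+\mu e-\sum_j[e,X^{(j)}]$. By \eqref{eq:action}, the hypothesis says that $\Gamma_i^{-1}\nabla\Gamma_i$ is regular along the vertical jumping lines of $\Gamma_i$. Let $\Gamma$ be the framed bundle obtained by performing all the modifications $\Gamma_i$. Then $\Gamma^{-1}\nabla\Gamma$ is polynomial in $z$, and we conclude by the two expansions used in Theorem \ref{thm:dictionary}.
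\end{proof}

\subsection{The Residue at the Origin}
At a solution, the variation $V$ is the infinitesimal action of some $\Xi\in\operatorname{End}K$:
\begin{equation}\label{eq:Xi}
\begin{aligned}
[\Xi,B_1]&=\eps_1B_1-IeJ,&\Xi I&=Ia+B_1Iv+B_2Ie,\\
[\Xi,B_2]&=\eps_2B_2+IvJ,&J\Xi&=aJ+vJB_1+eJB_2-(\eps_1+\eps_2)J.
\end{aligned}
\end{equation}
These equations say that $(\Xi+\eps_1+\eps_2,\Phi,\Xi)$ is an endomorphism of the complex \eqref{eq:monad} at $z=\mu=0$, where
\[
\Phi=\begin{pmatrix}\Xi+\eps_2&0&Ie\\0&\Xi+\eps_1&-Iv\\vJ&eJ&a\end{pmatrix}.
\]
Identify the cohomology with $\g$ by $\xi\mapsto(0,B_1^{-1}I\xi,\xi)$. The induced endomorphism is $a-[e,X(0)]$. If $s_0$ is the residue, we obtain
\begin{equation}\label{eq:det}
\det(x-\Phi)=\det(x-\Xi)\det(x-\Xi-\eps_1-\eps_2)\det(x-\ad s_0).
\end{equation}

\begin{corollary}\label{cor:level}
A solution in $M_n$ satisfies $(a,a)-(s_0,s_0)=2\eps_1\eps_2n$. Thus, for $(\eps_1,\eps_2)=(1,\kappa)$, the corresponding oper has level $n/k\in\Z_{\geq0}$.
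\end{corollary}

\begin{proof}
Compare the sums of the squares of the roots in \eqref{eq:det}, using $[e,v]=0$.
\end{proof}

\begin{corollary}\label{cor:residue}
Consider an arc $(\Gamma,a,\eps_1,\eps_2)$ in $\Mb_n\times S_0\times\C^2$ whose generic point is a solution with residue $s_0$. If $\bar\eps_1=0$ and the limit in $\Mb_n$ is a cycle, then $\det(x-\ad s_0)$ tends to $\det(x-\ad\bar a)$.
\end{corollary}

\begin{proof}
The moduli space of data for which the image of $I$ generates $K$ under $B_1,B_2$ is projective over the affine quotient. So the arc is represented by such data over $\C[[t]]$. By \eqref{eq:Xi}, $\Xi$ is then defined over $\C[[t]]$. Since the limit is a cycle, $\bar J$ kills the subspace generated by $\bar I$, so $\bar J=0$. Hence $\bar\Phi$ is block triangular, and the claim follows from \eqref{eq:det}.
\end{proof}

\section{The Count}\label{sec:count}

\subsection{Limits with $\eps_1=0$}

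\begin{proposition}\label{prop:vanishing}
If $\eps_1=0$ and $\eps_2\in\{0,1\}$, every zero of $V$ on $\Mb_n$ is a cycle.
\end{proposition}

\begin{proof}
The function $\Gamma$ of such a zero is $G$-valued and satisfies \eqref{eq:main}. We first show that the rational function $s(z)=\chi(a+zv-[e,X(z)])$ is a polynomial. If $\eps_2=0$, this holds because $A_1$ is conjugate to $A_2$, which is polynomial in $z$.

If $\eps_2=1$, consider the monodromy of $\mu\partial_\mu+A_2$ on a large circle. It is entire in $z$. For general $z$ it is conjugate to the monodromy of $\mu\partial_\mu+A_1$, so its eigenvalues are those of $\exp(-2\pi i\ad s(z))$. Near a pole of $s$, an eigenvalue of $\ad s(z)$ would have unbounded imaginary part. These eigenvalues come in opposite pairs, so the monodromy would be unbounded. Hence there is no pole.

Choose $y(z)\in U(\C(z))$ with $y^{-1}A_1y=s(z)+\mu e$. Then $y^{-1}\Gamma$ intertwines two operators which are regular at the generic point of any line $z=w$. Write
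\[
y^{-1}\Gamma=g_1(z-w)^\nu g_2,\qquad g_1,g_2\in G\bigl(\C(\mu)[[z-w]]\bigr).
\]
Since $D(z-w)=0$, the restriction of $g_1^{-1}(D+s+\mu e)g_1$ to $z=w$ takes values in the parabolic subalgebra defined by $\nu$. If $\nu\neq0$, the operator $D+s(w)+\mu e$ therefore preserves a proper parabolic reduction over $\C(\mu)$.

Conjugation by $\mu^{-\rho/h}$ turns this operator into $D+\mu^{1/h}(f+e+o(1))$ as $\mu\to\infty$. The reduction has a limit $\mathfrak p$ in the flag variety. Comparing leading terms gives $f+e\in\mathfrak p$, so $\mathfrak p$ contains the Cartan subalgebra centralising $f+e$. It is also stable under $\exp(2\pi i\rho/h)$, because the reduction was defined over $\C(\mu)$. The sum of the roots in its nilradical is then a non-zero vector fixed by a Coxeter element, which is impossible.

So $y^{-1}\Gamma$ is polynomial in $z$. Setting $\mu=\infty$ shows that $y$ is polynomial as well. Hence $\Gamma$ is polynomial in $z$, and it equals $1$ because $\Gamma(\infty,\mu)=1$.
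\end{proof}

\begin{lemma}\label{lem:clusters}
Consider an arc in $\Mb_n\times S_0\times\C^2$ whose generic point is a solution. Suppose that $\bar\eps_1=0$, and that the limit is a cycle on the line $\mu=0$. Let $\sum_in^{(i)}[z_i]$ be the limit of the jumping divisor, and let $\xi_i$ be the semisimple part of $\bar a+z_iv$. Then for each $i$ there is a point $\Gamma_i\in M_{n^{(i)}}$ with
\[
\bar\eps_2\,\mu\partial_\mu\Gamma_i+[\xi_i,\Gamma_i]=0.
\]
\end{lemma}

\begin{proof}
Use factorisation to transport $V$ to the completion of $\prod_i\Mb_{n^{(i)}}$. Taking diagonal blocks commutes with $T_2$ and $c_1$. Hence
\[
V=\sum_i\Bigl(\bar\eps_2T_2+c(\bar a+z_iv)+c_1((z-z_i)v)\Bigr)+V',
\]
where the $i$-th summand acts on the $i$-th factor. Each term of $V'$ either raises the $T_2$-weight, or preserves it and is divisible by $t$. On the $i$-th factor, give $B_1-z_i$, $B_2$ and $J$ the degrees $1$, $L$ and $L+1$, and give $t$ the degree $L$. The coordinate ring is finitely generated, so $V'$ has positive degree for large $L$. The field $c_1((z-z_i)v)$ has degree one. Apply Lemma \ref{lem:PD}, with $\mathcal J$ the ideal of the complement of $\prod_iM_{n^{(i)}}$.
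\end{proof}

\subsection{Boundedness}
From now on, $s_0\in S_0$ is very general. A \emph{branch} is a solution with residue $s_0$ and $(\eps_1,\eps_2)=(\eps,1)$, defined over the field of Puiseux series in $\eps$.

\begin{proposition}\label{prop:bounded}
Every branch has a limit in $\Mb_n\times S_0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Suppose not. Rescale by the contracting action of $\C^\times$ to obtain an arc whose limit is not the vertex of $\Mb_n\times S_0$. Along this arc,
\[
\eps_2\to0,\qquad\eps_1/\eps_2\to0,
\]
and the residue tends to $f$. By Proposition \ref{prop:vanishing}, the limit in $\Mb_n$ is a cycle. By Corollary \ref{cor:residue}, $\bar a$ is nilpotent, so $\bar a=f$.

It suffices to show that the cycle lies on $\mu=0$. Indeed, $f+z_iv$ is regular semisimple for $z_i\neq0$. Lemma \ref{lem:clusters} and Example \ref{ex:root} then show that the cycle is supported at the origin, a contradiction.

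Suppose that the cycle meets a line $\mu=\mu_0\neq0$, and put
\[
R=\C((\mu-\mu_0))[[t]],\qquad R_+=\C[[\mu-\mu_0]][[t]].
\]
By equivariance, $Y$ takes values in $\g_{-1}$. By \eqref{eq:heights}, a gauge transformation $y(\mu)$ with values in $U_0$ brings $D+A_2$ to the form
\[
\nabla=D+a+zv+\mu e+\eta(\mu),
\]
with $\eta$ tangent to $S_0$. By \eqref{eq:arc}, $y$ and $\eta$ are defined over $R$, and $\eta$ is divisible by $t$. Write $\eta=\eta_++\eta_-$ for its regular and polar parts at $\mu_0$.

\emph{Step 1: $\eta_-\neq0$.} Otherwise the rational function $\eta$ has no poles which tend to $\mu_0$. Let $\mu=w$ be a jumping line with $w\to\mu_0$. Then $\Gamma y$ intertwines two operators which are regular along this line, and $D$ is transverse to it. Comparing orders of poles shows that $\Gamma y$ is regular along the line. Setting $z=\infty$ shows the same for $y$, and hence for $\Gamma$. So the line is not a jumping line, a contradiction.

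\emph{Step 2: conservation laws.} Put $\zeta=z^{1/h'}$ and conjugate by $\zeta^{-\rho}$. Each of the three operators $\nabla$, $\nabla-\eta_-$ and $D+A_1$ takes the form $D+\zeta(f+v)+O(1)$ as $\zeta\to\infty$. The first has coefficients in $R$, and the other two in $R_+$. The gauge transformation $\Gamma y$ takes the form $1+O(\zeta^{-1})$. This is because heights in $\g_{-1}$ are at least $1-h'$, and $h<2h'$.

Let $\fc$ be the centraliser of $f+v$. As in \cite{DS}, we can gauge each operator, order by order in $\zeta^{-1}$, to the form $D+P$ with $P$ valued in $\fc$. The coefficients of $P$ are universal differential polynomials. Call the three results $P$, $P_+$ and $P_1$. A gauge transformation $1+O(\zeta^{-1})$ between two such diagonal operators lies in $\exp\fc$, since $\ad(f+v)$ is invertible on $\g/\fc$. Thus $P-P_1=D\psi$ for a $\fc$-valued series $\psi$ with coefficients in $R$.

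On the coefficient of $\zeta^{-j}$, the operator $D$ acts as $\eps_2(\mu\partial_\mu-\gamma_j)$, where $\gamma_j=j\eps_1/(h'\eps_2)\in t\C[[t]]$. The functional
\[
\varphi\longmapsto\Res_{\mu_0}(\mu/\mu_0)^{-\gamma_j}\varphi\,\frac{d\mu}{\mu}
\]
kills the image of this operator, and it kills $R_+$. It therefore kills the coefficient of $\zeta^{-j}$ in $P-P_+$.

\emph{Step 3: the leading term.} Let $\eta_0$ be the first non-zero coefficient of $\eta_-$ in powers of $t$. Modulo $t$ we have $D=0$, so diagonalisation is just conjugation into $\fc$. It is given by a local inverse $p$ of $\fc\to S$ near $f+v$, extended by homogeneity. Step 2 now yields
\[
\Res_{\mu_0}dp_{f+zv+\mu e}(\eta_0(\mu))\,\frac{d\mu}{\mu}=0
\]
as a series in $\zeta^{-1}$. For a tangent vector $\xi$ of $S$ of weight $d$, homogeneity gives
\[
dp_{f+zv+\mu e}(\xi)=\sum_{l\geq0}\frac{\mu^l}{l!}\,\zeta^{1-d-lh}\,d(\partial_e^lp)_{f+v}(\xi).
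\]
Since $2\leq d\leq h$, the power of $\zeta$ determines $d$ and $l$. By Theorem \ref{thm:primitive}, it follows that $\Res_{\mu_0}\mu^{l-1}\eta_0\,d\mu=0$ for all $l\geq0$. As $\eta_0$ is a polar part, $\eta_0=0$. This contradicts Step 1.
\end{proof}

\begin{corollary}\label{cor:limit}
For every branch, $\bar a=s_0$ and the limit in $\Mb_n$ is a cycle on $\mu=0$. The jumping divisor tends to an invariant divisor $\sum_im_in_i[z_i]$, where $z_i$ is resonant of order $n_i$ and $m_i\in\Z_{\geq0}$.
\end{corollary}

\begin{proof}
The limit is a cycle by Proposition \ref{prop:vanishing}. Applying $V$ to the traces $\tr B_2^j$ shows that it lies on $\mu=0$. Take $\Gamma_i$ as in Lemma \ref{lem:clusters}. The coefficient of $\mu^{-l}$ in $\log\Gamma_i$ lies in the $l$-eigenspace of $\ad\xi_i$, for every $l\geq1$.

By Corollary \ref{cor:residue}, $\ad\bar a$ has no positive integer eigenvalue. So the cycle avoids $z=0$. Hence $X(0)\to0$ and $\bar a=s_0$. Each $z_i$ in the cycle is therefore resonant. By Lemma \ref{lem:resonances}, $\Gamma_i=\exp(\varphi(z)\mu^{-n_i}E)$ for some $\varphi$. Example \ref{ex:root} shows that $n_i$ divides $n^{(i)}$.
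\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
A branch is determined by the limit of its jumping divisor.
\end{proposition}

\begin{proof}
Take two distinct branches with the same limit divisor. Expand them as in \eqref{eq:arc}, with $t$ a root of $\eps$. Let $(\Delta,a')$ be the first non-zero coefficient of the difference of the pairs $(\Gamma,a)$. Then $\Delta=\sum_{l\geq1}\Delta_l(z)\mu^{-l}$ is a finite sum. Each $\Delta_l$ is $\g$-valued, vanishes at infinity, and has poles only at the $z_i$. Subtracting the two equations \eqref{eq:main} shows that
\[
\bigl(\ad(s_0+zv)-l\bigr)\Delta_l+[e,\Delta_{l+1}]\quad\text{is regular at }z_i\text{ for all }l\geq1.
\]

Fix $i$. By Lemma \ref{lem:resonances}, the operator in brackets is invertible near $z_i$ unless $l=n_i$, and in that case its determinant has a simple zero. So $\Delta_l$ is regular at $z_i$ for $l>n_i$. For $l\leq n_i$ it has at most a simple pole, with residue $\beta X_l$. Here $\beta\in\C$, and the $X_l$ are as in Lemma \ref{lem:A}.

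By \eqref{eq:trace}, the residue at $z_i$ of the $t$-expansion of $(e,X(z))\,dz/z$ is exactly $\eps m_in_i$ for both branches. Hence $\beta(e,X_1)=0$, and Lemma \ref{lem:A} gives $\beta=0$. Thus $\Delta$ has no poles in $z$, so $\Delta=0$. The two branches have the same residue $\chi(a-[e,X(0)])$, so $a'=0$ as well. This is a contradiction.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Let $\sum_im_in_i[z_i]$ be an invariant divisor, where $z_i$ is resonant of order $n_i$ and $m_i\geq1$. For all small $\eps\neq0$ there is a solution with residue $s_0$ and $(\eps_1,\eps_2)=(\eps,1)$, whose jumping divisor tends to this divisor as $\eps\to0$.
\end{proposition}

\begin{proof}
Our unknowns are $a\in S_0$ near $s_0$, and a point $\Gamma_i\in M_{m_in_i}$ for one index $i$ in each orbit. The remaining $\Gamma_j$ are defined by symmetry. By Lemma \ref{lem:gluing}, it is enough to solve \eqref{eq:gluing} for the chosen indices, together with
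\begin{equation}\label{eq:a}
\chi\Bigl(a-\sum_j[e,X^{(j)}(0)]\Bigr)=s_0.
\end{equation}
The resonant points $z_i$, the elements $u_i=a+z_iv$ and the data in \eqref{eq:Levelt} vary holomorphically with $a$.

\emph{Step 1: rescaling.} Let $L$ be a common multiple of the $n_i$, and put $\eps=\delta^{2L}$. Write $\Gamma_i$ in the coordinates
\[
z=z_i+\delta^Lz',\qquad\mu=\delta^{L/n_i}\mu'.
\]
If the rescaled bundles stay in a compact set, then $X^{(j)}=O(\delta^{L+1})$ away from $z_j$. So \eqref{eq:a} reduces to $a=s_0$ at $\delta=0$. Fix $i$, write $m,n$ for $m_i,n_i$, and drop the primes. The vector field in \eqref{eq:gluing} becomes
\[
T_2+c_2(u_i+\delta^{L/n}\mu e)+\delta^L\bigl(z_iT_0+c_1(zv)\bigr)+O(\delta^{L+1}),
\]
where $T_0\Gamma=-\partial_z\Gamma$. Now act by $g(\delta^{L/n}\mu)^{-1}$, with $g$ as in \eqref{eq:Levelt}. This automorphism of $M_{mn}$ is the identity at $\delta=0$. The field becomes $V^0+\delta^LV^1+O(\delta^{L+1})$, where
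\[
V^0=T_2+c(u_i),\qquad V^1=z_iT_0+c_1(zv)+c_2(A\mu^nF).
\]
All terms are holomorphic in $\delta$ and in the unknowns.

\emph{Step 2: reduction.} Conjugate $u_i$ into $\ft$, holomorphically in $a$. Then $V^0$ lies in the Lie algebra of a fixed subtorus of $\C^\times\times T$, namely the one which fixes $\mu^{-n}E$. The fixed locus of this torus is the smooth variety
\[
Z=\{\exp(\varphi(z)\mu^{-n}E):\deg\varphi=m,\ \varphi(\infty)=0\}.
\]
For $a=s_0$ this is the whole zero locus of $V^0$, since $u_i$ is simply resonant. So $V^0$ is invertible on the normal bundle of $Z$.

Choose local coordinates which linearise the torus near a point of $Z$. By the implicit function theorem, the normal equations determine the normal coordinates, which are $O(\delta^L)$. The field $V^0$ has no tangential component. After division by $\delta^L$, the tangential equations therefore reduce at $\delta=0$ to the vanishing on $Z$ of the torus-invariant part of $V^1$.

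\emph{Step 3: the reduced equation.} Taking the invariant part replaces $v$ by its component in $\ft$. The value $b$ of $\alpha$ on this component is the derivative of $\alpha(a+zv)$ at the resonant point, and $b\neq0$ by Lemma \ref{lem:resonances}. By \eqref{eq:action}, the reduced equation is
\[
z_i\varphi'+b\,(z\varphi)_-+A\varphi^2=0.
\]
Since $A\neq0$, every pole of $\varphi$ is simple with residue $z_i/A$. So $\varphi=(z_i/A)H'/H$, where $H$ is monic of degree $m$, and the equation becomes
\[
z_iH''+b\,(zH'-mH)=0.
\]
This has exactly one monic solution of degree $m$. It is a rescaled Hermite polynomial, so its roots are simple. Thus the reduced equation has exactly one zero on $Z$.

The reduced equations for all chosen $i$, together with \eqref{eq:a}, form a holomorphic system with as many equations as unknowns. It has an isolated zero at $\delta=0$, and hence a nearby zero for every small $\delta$. In the original coordinates, the jumping lines of $\Gamma_i$ tend to $z_i$.
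\end{proof}

\subsection{Proof of the Counting Theorem}

\begin{theorem}[= Theorem \ref{thm:C}]\label{thm:limit}
Let $s_0$ be very general. Taking the limit of the jumping divisor gives a bijection from the branches in $M_{kN}$ to the $\Z/k$-invariant divisors $\sum_im_in_i[z_i]$ of degree $kN$, where $z_i$ is resonant of order $n_i$ and $m_i\in\Z_{\geq0}$.
\end{theorem}

\begin{proof}
The map is well defined by Corollary \ref{cor:limit}, and injective by Proposition \ref{prop:unique}. In particular, the variety of solutions with residue $s_0$ has finite generic fibre over the $\eps$-line. So the branches converge, and for small $\eps\neq0$ every solution lies on one of them. Proposition \ref{prop:exist} then gives surjectivity.
\end{proof}

\begin{corollary}[= Theorem \ref{thm:A}]\label{cor:count}
The level of a twisted KdV oper is a non-negative integer. For each $N\geq0$ and generic $(s_0,\kappa)$, there are exactly $p_r(N)$ twisted KdV opers of level $N$.
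\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:dictionary} and Corollary \ref{cor:level}.

By Lemma \ref{lem:resonances}, there are $r$ orbits of resonant points of each order, each of size $k$. Hence there are $p_r(N)$ divisors in Theorem \ref{thm:limit}. Consider the set of $(s_0,\eps_1,\eps_2)$ for which $M_{kN}\times S_0$ contains exactly $p_r(N)$ solutions with residue $s_0$. This set is constructible and $\C^\times$-invariant. For very general $s_0$, it contains $(s_0,\eps,1)$ for all but finitely many $\eps$. It is therefore dense, and by invariance it contains a non-empty Zariski open subset of the slice $\eps_1=1$. Theorem \ref{thm:dictionary} identifies the solutions on this slice with the opers of level $N$.
\end{proof}

\end{document}
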